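\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand\croc[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oz}{\overline{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\def\eps{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Mass Action at Low Copy Numbers]{The Law of Mass Action at Low Copy Numbers: Scaling Limits of Bimolecular Reaction Networks}
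\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic chemical reaction networks with at most two reactants per reaction. The rate constants are fixed, while the number of molecules and the input rates are of order $N$. In this scaling some species have $O(1)$ copies, and the set of these species changes with time. Our standing assumption is that the bimolecular reactions cannot run forever on their own.

We prove that every such network, from every initial state, is within $O(N^{-1/9})$ of a path that solves the deterministic equation of mass action up to an error of total variation $O(N^{-1/9})$. This is false with three reactants. Under explicit linear conditions on the network, the scaled process converges, through all changes of regime, to the unique solution of a complementarity system. The fast $O(1)$ species are then described by a multi-type branching process with immigration. As applications, we obtain the global dynamics and the equilibrium of the resource allocation network of Fromion, Robert and Zaherddine, and the limit from arbitrary initial states of phosphorylation networks. The proofs rely on time averages at two scales and on a stability estimate that is uniform in $N$.
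\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a scaling analysis of a general class of chemical reaction networks (CRNs). Each reaction has at most two reactants and its rate constant is fixed. The initial number of molecules and the input rates are of order $N$. See Section~\ref{Model-Sec} for the precise setting.

\subsection{Networks with Fixed Rate Constants}
In the classical theorem of Kurtz~\cite{Kurtz72}, the constants of bimolecular reactions are divided by $N$. Without this slowing down, two abundant species react at a rate of order $N^2$ until one of them is almost exhausted. The process then lives near the boundary of the orthant. A species with a few copies may carry a flux of order $N$, and it may become abundant later on.

This scaling has been used by Fromion, Robert and Zaherddine for pairing mechanisms~\cite{FRZ23} and for the regulation of translation~\cite{FRZ}, and by Laurence and Robert for phosphorylation~\cite{LR26}. In the last two papers a set of $O(1)$ species is chosen, the process is started from a matching state, and couplings designed for the network show that the orders of magnitude persist. The analysis stops when they change. For this reason the main new regime of~\cite{FRZ}, optimal sequestration, is obtained only from a neighborhood of its equilibrium.

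These works raise three general questions. Do low copy numbers make the macroscopic evolution differ from deterministic kinetics? Is there a limit from an arbitrary initial state, and can it be read off the network? What is the distribution of the species that remain $O(1)$?

\subsection{The Three Results}
Let $X_N(t)$ be the vector of copy numbers and $\oX_N=X_N/N$. The deterministic equation of mass action with the same constants is
\begin{equation}\label{ODE}
\dot x=\Phi_N(x)=b(x)+Ng(x),
\end{equation}
where $b$ is affine and $g$ is quadratic. We assume throughout that some positive weighted count of the molecules is decreased by every bimolecular reaction.

\begin{enumerate}
\item {\sc The law of mass action holds.} For every such network, $\oX_N$ is uniformly close to a path that solves~\eqref{ODE} up to an error of vanishing total variation. No order of magnitude is prescribed and no stability is assumed. Consequently, every limit theorem for~\eqref{ODE} that withstands such errors is also a limit theorem for the Markov process. See Theorem~\ref{Th-MA}.

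\item {\sc A global averaging principle.} We give a linear criterion for a state to be {\em regular}. As long as the states visited are regular, $\oX_N$ converges, after an explicit initial layer, to the unique solution of a complementarity system. This single system contains all the regimes and the transitions between them. See Theorem~\ref{Th-Av}.

\item {\sc The fast species.} At a fixed time, they converge in distribution to the equilibrium of a branching process with immigration, unless they are fed by a reaction between two scarce species that are not fast. The networks of $M/M/\infty$ queues of~\cite{FRZ} are special cases. See Theorem~\ref{Th-Fast}.
\end{enumerate}

For the network of~\cite{FRZ}, regularity is checked in a few lines. We obtain its limit from every initial state, with an error $O(N^{-1/2})$. We then show that its three regimes are globally attracting and that they describe its invariant distribution. See Theorem~\ref{Th-SR}. The results also apply to the network of~\cite{LR26} for all values of its parameters, and to every network whose bimolecular reactions are annihilations.

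\subsection{Stochastic Averaging Principles}
The standard approach to multiscale CRNs is that of Kurtz~\cite{Kurtz92}, Ball et al.~\cite{Ball} and Kang and Kurtz~\cite{Kang}. Each species is given an exponent in advance, and tightness and averaging conditions are then verified. General results with a fixed set of $O(1)$ species are due to Cappelletti and Wiuf~\cite{CW} for intermediate species, and to Enger and Pfaffelhuber~\cite{EP} for fast subsystems of first order. Anderson, Cappelletti and Kurtz~\cite{ACK} treat complex balanced fast subsystems, and show that the fast species are Poisson, with the means predicted by the deterministic model. Laurence and Robert~\cite{LR24} handle a hierarchy of timescales when each complex involves one species. These papers allow scalings and reaction orders that we do not consider. In all of them the orders of magnitude are fixed on the time interval of the limit theorem. For deterministic fast reactions with detailed balance, see Mielke, Peletier and Stephan~\cite{MPS}; our fast reactions are irreversible.

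Our method does not use the invariant distribution of a fast process to identify the limit. We average the sample path over a window containing many reactions, but far fewer than $\sqrt N$. The first property removes the martingales. The second makes the covariance created by the quadratic term negligible, whatever the copy numbers are. Bursts of reactions are handled with a second, shorter window. What remains is a deterministic stability problem.

Several ingredients are borrowed. The identity for the average of a quadratic term is the commutator identity of Constantin, E and Titi~\cite{CET}. The $\ell^1$ contraction for annihilation is classical for fast reactions, see Evans~\cite{Evans}. Our estimate on cumulative fluxes is modeled on the contraction argument of Harrison and Reiman~\cite{HR} for the Skorokhod problem. We identify a Lipschitz evolution through local errors as in Bressan~\cite{Bressan}, and we use the convexity argument behind Birch's theorem~\cite{Birch}. The versions needed here are proved below.

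\subsection{Organization of the Paper}
Section~\ref{Model-Sec} defines the model and states the general theorems. Section~\ref{MA-Sec} proves the law of mass action. Section~\ref{Stab-Sec} establishes the stability estimate, from which Section~\ref{Av-Sec} derives the averaging principle. Section~\ref{App-Sec} contains the applications and discusses the limits of the results.

\section{Stochastic Model}\label{Model-Sec}

\subsection{Notations and Definitions}
We write $|x|$ for the $\ell^1$ norm, $x_H$ for the restriction of a vector to a set $H$ of indices, and $x^y=\prod_i x_i^{y_i}$. On the time interval under consideration, $\|f\|$ is the uniform norm of $f$ and $\Var(f)$ its total variation. The positive constants $C$ and $c$ may change from line to line, and never depend on $N$.

There are $d$ species $S_1,\ldots,S_d$ and finitely many reactions $y_r\rightharpoonup y_r'$, with $y_r,y'_r\in\N^d$ and $|y_r|\le2$. Reaction $r$ has a constant $\kappa_r>0$ and a jump $\zeta_r=y'_r-y_r$. It is {\em bimolecular} if $|y_r|=2$.

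An {\em edge} is the source of a bimolecular reaction. We regard it both as a vector $e\in\N^d$ and as a pair $\{i,j\}$ of endpoints, with $i=j$ allowed. The set of edges is $\cE$. For $e\in\cE$, put
\[
\kappa_e=\sum_{r:y_r=e}\kappa_r,\qquad p_e=\frac{1}{\kappa_e}\sum_{r:y_r=e}\kappa_ry'_r,\qquad \zeta_e=p_e-e.
\]
The {\em products} of $e$ are the species in the support of $p_e$. The terms of~\eqref{ODE} and the total bimolecular activity are
\[
b(x)=\sum_{r:|y_r|\le1}\kappa_rx^{y_r}\zeta_r,\qquad g(x)=\sum_{e\in\cE}\kappa_ex^e\zeta_e,\qquad \varphi(x)=\sum_{e\in\cE}\kappa_ex^e.
\]

\subsection{A Markovian Representation}
The process $(X_N(t))$ on $\N^d$ jumps from $X$ to $X+\zeta_r$ at rate
\[
\lambda_r(X)=\kappa_rN,\quad \kappa_rX_i,\quad \kappa_rX_iX_j,\quad\text{or}\quad \kappa_rX_i(X_i-1),
\]
according as $y_r$ is $\emptyset$, $S_i$, $S_i+S_j$ with $i\ne j$, or $2S_i$. The following condition is assumed in all that follows:
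\begin{equation}\label{D}
\text{there is }w\in(0,\infty)^d\text{ such that }\croc{w,\zeta_r}<0\text{ for every bimolecular }r.
\end{equation}
By linear programming duality, it means that no nontrivial nonnegative combination of bimolecular reactions replaces everything it consumes. It holds when each bimolecular reaction has at most one product molecule. The other reactions are unrestricted.

\subsection{Approximate Solutions}
\begin{definition}
A {\em path} is a c\`adl\`ag function $z:[0,T]\to\R_+^d$ of bounded variation. Its {\em error} and its {\em defect} are
\[
E_N[z](t)=z(t)-z(0)-\int_0^t\Phi_N(z(s))\diff s,\qquad \dft_N(z)=\Var(E_N[z]).
\]
Its {\em size} is the total mass of the measure $\mu_z=(1+N\varphi(z(t)))\diff t+|\diff z|$ on $(0,T]$.
\end{definition}
A path with defect $\eps$ is thus a solution of~\eqref{ODE} to which at most $\eps N$ molecules are added or removed in total. The defect of $\oX_N$ itself is in general of order one, because every jump contributes to it.

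\subsection{Orders of Magnitude}
A state $x\in\R_+^d$ is {\em at rest} if $\varphi(x)=0$. For such a state we use the following terms.
\begin{itemize}
\item A species $j$ is {\em abundant} if $x_j>0$.
\item A species is {\em fast} if it shares an edge with an abundant species. The set of fast species is $F=F(x)$, and $x_F=0$.
\item An edge is {\em critical} if it has no fast endpoint. The set of critical edges is $\cE_c$ and the set of their endpoints is $K$. Note that $x_K=0$.
\item A critical edge is {\em isolated} if it meets no other critical edge. The endpoints of the non-isolated ones are the {\em competing} species; their set is $K_1$.
\end{itemize}
The species of $K$ may have any order of magnitude between $1$ and $N$, and we shall not need to determine it.

A vector $v\in\R_+^{\cE}$ is an {\em admissible flux} at $x$ if there is $m\in\R_+^F$ such that
\[
v_e=\kappa_em_ix_j\quad\text{whenever }e=\{i,j\}\text{ and }i\in F.
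\]
Here $m_i$ stands for the mean number of copies of $S_i$. The fluxes of critical edges are free. We denote by $\mathcal V(x)$ the set of admissible fluxes, and put $\Gamma v=\sum_ev_e\zeta_e$.

\begin{definition}\label{Def-Reg}
A state at rest is {\em regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] There is $v\in\mathcal V(x)$ such that $(\Gamma v)_k<0$ for all $k\in F\cup K$.
\item[(R2)] If $\sum_{e\in\cE_c}\theta_e\,e=0$ for some real numbers $\theta_e$, then $\sum_{e\in\cE_c}\theta_e\zeta_e=0$.
\item[(R3)] There is $F_0\subset F$ such that no critical edge has a product in $F_0\cup K_1$, and $\zeta_e$ vanishes on $F_0\cup K_1$ for every edge $e=\{i,j\}$ with $i\in F\setminus F_0$, $j\notin F$.
\end{itemize}
States that are not at rest are also called regular.
\end{definition}
Condition~(R1) says that the bimolecular reactions can drain all the fast and critical species at once. Condition~(R3) says that the output of critical edges does not come back instantly to the competing species. {\em Without competing species, only (R1) has to be checked}: (R2) is then automatic, and (R3) holds with $F_0=\emptyset$.

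A solution of the {\em limit system} is an absolutely continuous function $x$ with values in $\R_+^d$ such that
\begin{equation}\label{Lim}
\varphi(x(t))=0\ \text{ for all }t,\qquad \dot x(t)\in b(x(t))+\Gamma\mathcal V(x(t))\ \text{ for almost all }t.
\end{equation}
On an interval without critical edges, $m$ is determined by the linear equation $\dot x_F=0$ at regular states, and~\eqref{Lim} is an ODE with a rational vector field.

The {\em initial layer} from $x_0\in\R_+^d$ is the solution of $\dot\chi=g(\chi)$, $\chi(0)=x_0$. By~\eqref{D}, $\croc{w,\dot\chi}\le-c\varphi(\chi)$, while $|\dot\chi|\le C\varphi(\chi)$. Hence $\chi$ has finite length and converges to a state at rest $\chi_\infty$.

\subsection{The Main Results}
\begin{theorem}[Law of Mass Action]\label{Th-MA}
For all $a,T,\eta>0$ there is a constant $C$ with the following property. For every $N\ge1$ and every initial state with $|X_N(0)|\le aN$, with probability at least $1-\eta$ there is a path $z$ on $[0,T]$ such that
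\[
\|\oX_N-z\|+\dft_N(z)\le CN^{-1/9}.
\]
\end{theorem}

\begin{theorem}[Averaging Principle]\label{Th-Av}
Assume that $\oX_N(0)$ converges to $x_0\in\R_+^d$. Let $x_N$ be the solution of~\eqref{ODE} starting from $\oX_N(0)$.
\begin{enumerate}
\item[(a)] Let $x$ be a solution of~\eqref{Lim} on $[0,T]$ with $x(0)=\chi_\infty$ and with regular values. It is the only such solution, and, in probability,
\begin{equation}\label{Conv}
\lim_{N\to\infty}\ \sup_{t\le T}\left|\oX_N(t)-x(t)-\bigl(\chi(Nt)-\chi_\infty\bigr)\right|=0.
\end{equation}
The sequence $(N^{1/9}\|\oX_N-x_N\|)$ is tight. If no state $x(t)$ has competing species, then $(N^{1/2}\|\oX_N-x_N\|)$ is tight.
\item[(b)] If all states of $(x_0+\operatorname{span}(\zeta_r))\cap\R_+^d$ are regular, such a solution exists on $\R_+$.
\end{enumerate}
\end{theorem}

To a regular state at rest $x$ we associate a branching process with immigration $Z^x$ on $\N^F$.
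\begin{itemize}
\item For each reaction with $|y_r|\le1$, a batch $(y'_r)_F$ arrives at rate $\kappa_rx^{y_r}$.
\item For each reaction with source $\{i,j\}$, $i\in F$, each particle of type $i$ is replaced by $(y'_r)_F$ at rate $\kappa_rx_j$.
\end{itemize}
It is subcritical by Lemma~\ref{Lem-A} below. Let $\psi_i(s,\xi)$ be the generating function of the descendants at time $s$ of one particle of type $i$. The population descended from the batches that arrived before time $0$ is finite, and its law $\pi_x$ is given by Campbell's formula, for $\xi\in[0,1]^F$:
\[
\sum_{n\in\N^F}\pi_x(n)\xi^n=\exp\Bigl(-\sum_{r:|y_r|\le1}\kappa_rx^{y_r}\int_0^\infty\bigl(1-\psi(s,\xi)^{(y'_r)_F}\bigr)\diff s\Bigr).
\]
Since the descendants of the initial particles die out, $Z^x$ converges in total variation to $\pi_x$ from any initial state. When no transition creates more than one particle, $\pi_x$ is a product of Poisson distributions.

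\begin{theorem}[Fast Species]\label{Th-Fast}
In the setting of Theorem~\ref{Th-Av}(a), let $t\in(0,T]$ and $F=F(x(t))$. Assume that no critical edge of $x(t)$ has a product in $F$. Then $X_{N,F}(t)$ converges in distribution to $\pi_{x(t)}$, and the limits at distinct such times are independent.

If $B$ is a Borel set of such times, all with the same set $F$, and $f$ is bounded and measurable, then, in $L^2$,
\[
\lim_{N\to\infty}\int_Bf(t,X_{N,F}(t))\diff t=\int_B\sum_nf(t,n)\pi_{x(t)}(n)\diff t.
\]
\end{theorem}

\subsection{A Priori Estimates}
Condition~\eqref{D} gives, on $\R_+^d$,
\begin{equation}\label{Drift}
\croc{w,\Phi_N(x)}\le C(1+\croc{w,x})-cN\varphi(x),\qquad |\Phi_N(x)|\le C(1+|x|+N\varphi(x)).
\end{equation}

\begin{lemma}\label{Lem-Size}
A path on $[0,T]$ with $|z(0)|\le a$ and $\dft_N(z)\le1$ has uniform norm and size bounded by a constant depending only on $a$ and $T$.
\end{lemma}
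\begin{proof}
The first inequality of~\eqref{Drift} gives
\[
\croc{w,z(t)}+c\int_0^tN\varphi(z)\diff s\le C+C\int_0^t\croc{w,z}\diff s.
\]
Gronwall's lemma bounds both terms on the left. The second inequality of~\eqref{Drift} then bounds $\Var(z)$.
\end{proof}
In particular, the solutions of~\eqref{ODE}, which preserve $\R_+^d$, are global.

Let $n_r(t)$ be the number of occurrences of reaction $r$ up to time $t$. We define
\[
n=\sum_rn_r,\qquad \Lambda(t)=\sum_r\int_0^t\lambda_r(X_N)\diff s,\qquad M_r(t)=n_r(t)-\int_0^t\lambda_r(X_N)\diff s,
\]
and $M=(M_r)$. The difference between $X_i(X_i-1)$ and $X_i^2$ produces the term $D=\sum_{e=\{i,i\}\in\cE}\kappa_e\oX_{N,i}\zeta_e$ in the identity
\begin{equation}\label{SDE}
E_N[\oX_N](t)=\frac1N\sum_rM_r(t)\zeta_r-\int_0^tD(s)\diff s.
\end{equation}

\begin{lemma}\label{Lem-Mom}
The process does not explode. If $|X_N(0)|\le aN$ and $0<h\le1$, the expectations of
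\begin{gather*}
\frac{n(T+1)+\Lambda(T+1)}N,\qquad \frac1N\sup_{t\le T+1}|M(t)|^2,\qquad \sqrt N\int_0^{T+1}|D|\diff s,\\
\text{and}\qquad\frac1{Nh}\int_0^T|M(t+h)-M(t)|^2\diff t
\end{gather*}
are bounded by a constant depending only on $a$ and $T$.
\end{lemma}
\begin{proof}
The generator applied to $\croc{w,X}$ is at most $C(N+\croc{w,X})-c\sum_{|y_r|=2}\lambda_r(X)$. Dynkin's formula, stopped at the exit from finite sets, and Gronwall's lemma give non-explosion and $\E\,n(T+1)=\E\,\Lambda(T+1)\le CN$. Doob's inequality gives the second bound. The last one follows from
\[
\E|M(t+h)-M(t)|^2\le C\,\E(\Lambda(t+h)-\Lambda(t))
\]
by integration in $t$. Finally, if $\{i,i\}\in\cE$, then $X_i\le1+\sqrt{X_i(X_i-1)}$, and the Cauchy--Schwarz inequality gives $\E\int_0^{T+1}X_{N,i}\diff s\le C\sqrt N$.
\end{proof}
It follows that the size of $\oX_N$ and $\sqrt N\,\|E_N[\oX_N]\|$ are bounded in probability.

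\section{The Law of Mass Action}\label{MA-Sec}

\begin{proof}[Proof of Theorem~\ref{Th-MA}]
We use two window lengths and two thresholds,
\[
h_0=N^{-7/9},\qquad h_1=N^{-10/9},\qquad k_0=N^{5/9},\qquad k_1=N^{6/9}.
\]
We work on an event of probability at least $1-\eta$ on which the variables of Lemma~\ref{Lem-Mom} are at most $C$, for $h=h_0$ and $h=h_1$. On this event $|\oX_N|\le C$ on $[0,T+1]$, and therefore $\dot\Lambda\le CN^2$. For bounded $N$ we can take $z=\oX_N$, so we assume that $N$ is large.

\medskip\noindent{\sc Step 1: One Window.}
For $h\in\{h_0,h_1\}$ and $t\le T$, put
\[
z^h(t)=\frac1h\int_t^{t+h}\oX_N(s)\diff s,\qquad \nu_h(t)=n(t+h)-n(t).
\]
We have $\int_0^T\nu_h\diff t\le CNh$, and
\begin{equation}\label{Osc}
|\oX_N(s)-z^h(t)|\le C\nu_h(t)/N\qquad\text{for }s\in[t,t+h].
\end{equation}
Since $b$ is affine and $g$ is a homogeneous quadratic map,
\[
\frac1h\int_t^{t+h}\Phi_N(\oX_N(s))\diff s=\Phi_N(z^h(t))+\frac Nh\int_t^{t+h}g\bigl(\oX_N(s)-z^h(t)\bigr)\diff s.
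\]
As $\dot z^h(t)=(\oX_N(t+h)-\oX_N(t))/h$, Relations~\eqref{SDE} and~\eqref{Osc} give
\[
|\dot z^h(t)-\Phi_N(z^h(t))|\le C\frac{\nu_h(t)^2}N+C\frac{|M(t+h)-M(t)|}{Nh}+\frac1h\int_t^{t+h}|D|\diff s.
\]
By the Cauchy--Schwarz inequality, for every Borel set $B\subset[0,T]$ of Lebesgue measure $|B|$,
\begin{equation}\label{Window}
\int_B|\dot z^h-\Phi_N(z^h)|\diff t\le\frac CN\int_B\nu_h^2\diff t+C\left(\frac{|B|}{Nh}\right)^{1/2}+\frac C{\sqrt N}.
\end{equation}
This is a pathwise bound, so $B$ may depend on the whole trajectory.

\medskip\noindent{\sc Step 2: Bursts.}
The function $\nu=\nu_{h_0}$ is a c\`adl\`ag step function. Its jumps are $\pm1$, and at most $CN$ of them are positive. Let $B$ be the union of those connected components of $\{t\le T:\nu(t)>k_0\}$ on which $\nu$ exceeds $k_1$ somewhere. Define
\[
z=z^{h_1}\text{ on }B,\qquad z=z^{h_0}\text{ on }[0,T]\setminus B.
\]
A component of $B$ that does not contain $0$ contains at least $k_1-k_0-1$ positive jumps of $\nu$. There are thus at most $CN/k_1$ components. At each jump time of $z$ we have $\nu\le k_0+1$, so the jump is at most $Ck_0/N$ by~\eqref{Osc}. The total contribution of the jumps to the defect is at most $Ck_0/k_1=CN^{-1/9}$.

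\medskip\noindent{\sc Step 3: Conclusion.}
Outside $B$ we have $\nu\le k_1$. By~\eqref{Window}, the contribution of this set to the defect is at most
\[
C\bigl(k_1h_0+(Nh_0)^{-1/2}+N^{-1/2}\bigr)\le CN^{-1/9},
\]
and $|\oX_N-z|\le Ck_1/N$ on it.

For the set $B$, note that $|B|\le CNh_0/k_0=CN^{-1/3}$ and
\[
\nu_{h_1}(t)\le\Lambda(t+h_1)-\Lambda(t)+|M(t+h_1)-M(t)|.
\]
The increment of $\Lambda$ is at most $CN^2h_1$, and its integral in $t$ is at most $CNh_1$. Hence
\[
\int_0^T\nu_{h_1}^2\diff t\le C(N^3h_1^2+Nh_1),\qquad \|\nu_{h_1}\|\le C(N^2h_1+\sqrt N).
\]
By~\eqref{Window}, the contribution of $B$ to the defect is at most
\[
C\bigl(N^2h_1^2+h_1+(N^{-1/3}/(Nh_1))^{1/2}+N^{-1/2}\bigr)\le CN^{-1/9}.
\]
By~\eqref{Osc}, $|\oX_N-z|\le CN^{-1/9}$ on $B$. The theorem is proved.
\end{proof}

The restriction to two reactants is necessary.

\begin{proposition}\label{Prop-Three}
The conclusion of Theorem~\ref{Th-MA} fails for the network
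\[
\emptyset\xrightharpoonup{\ 1\ }S_1,\qquad S_1+S_3\xrightharpoonup{\ 1\ }S_2+S_3,\qquad 2S_1+S_3\xrightharpoonup{\ 6\ }S_3,
\]
with input rate $N$ and $X_N(0)=(0,0,N)$, although $2X_1+X_2+X_3$ is decreased by both nonlinear reactions.
\end{proposition}
\begin{proof}
We have $X_{N,1}(t)=Z(Nt)$, where $Z$ jumps from $k$ to $k+1$, $k-1$, $k-2$ at rates $1$, $k$, $6k(k-1)$. Its invariant distribution satisfies the cut equations
\[
\pi_0=\pi_1+12\pi_2,\qquad \pi_1=14\pi_2+36\pi_3.
\]
Thus $\pi_0\le2\pi_1\le2(1-\pi_0)$, and the mean of $\pi$ is at least $1/3$. By the ergodic theorem, $\oX_{N,2}(1)$ converges in probability to this mean.

With $\alpha=Nz_1$, the equation of mass action is
\[
\dot z_1=1-z_3(\alpha+12\alpha^2),\qquad \dot z_2=z_3\alpha,\qquad \dot z_3=0.
\]
A path with vanishing defect and vanishing distance to $\oX_N$ has $\int_0^1(\alpha+12\alpha^2)\diff t\le1+o(1)$. Jensen's inequality gives $\int_0^1\alpha\diff t\le1/4+o(1)$. Hence $z_2(1)\le1/4+o(1)$, a contradiction.
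\end{proof}

\section{Stability of the Equation of Mass Action}\label{Stab-Sec}
The Lipschitz constant of $\Phi_N$ is of order $N$. We show that, near regular states, its flow is nevertheless Lipschitz uniformly in $N$.

\begin{proposition}\label{Prop-Stab}
Let $\cK$ be a compact set of regular states and $T,L>0$. There are $\eps_0,C>0$ such that the following holds for all $N\ge1$. Let $z^1,z^2$ be paths on $[0,T]$ with sizes at most $L$ and jumps at most $\eps_0$, such that $z^1$ stays within distance $\eps_0$ of $\cK$. If
\[
\Delta=|z^1(0)-z^2(0)|+\Var\bigl(E_N[z^1]-E_N[z^2]\bigr)\le\eps_0,
\]
then $\|z^1-z^2\|\le C\Delta$. If no state at rest of $\cK$ has competing species, the total variation in $\Delta$ can be replaced by the uniform norm.
\end{proposition}

Fix a regular state at rest $x^*$, with its sets $F$, $K$, $K_1$ and $\cE_c$. Let $\cE_2$ be the set of isolated critical edges and $\cE_1=\cE_c\setminus\cE_2$. For $x\in\R_+^d$, let $\cA(x)$ be the $d\times F$ matrix whose column $i$ is
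\[
\sum_{j\notin F:\ \{i,j\}\in\cE}\kappa_{\{i,j\}}x_j\zeta_{\{i,j\}}.
\]
Put $\cA^*=\cA(x^*)$, and let $A$ be its $F\times F$ block. This is the mean matrix of the branching mechanism of $Z^{x^*}$.

\begin{lemma}\label{Lem-A}
We have $\cA^*_{ki}\ge0$ for $i\in F$ and $k\in(F\cup K)\setminus\{i\}$. There are $m\in(0,\infty)^F$, $v\in(0,\infty)^{\cE_2}$ and $c_0>0$ such that
\begin{equation}\label{Drain}
\Bigl(\cA^*m+\sum_{e\in\cE_2}v_e\zeta_e\Bigr)_k\le-c_0\qquad\text{for }k\in F\cup(K\setminus K_1).
\end{equation}
The eigenvalues of $A$, and of its principal submatrices, have negative real parts.
\end{lemma}
\begin{proof}
Only edges between $i$ and an abundant species contribute to column $i$ of $\cA^*$. They consume no other species of $F\cup K$, which gives the first assertion.

An admissible flux satisfies $\Gamma v=\cA^*m+\sum_{\cE_c}v_e\zeta_e$. The inequalities in~(R1) are strict, so we may take $m$ and the critical fluxes positive. For $e\in\cE_1$, the vector $\zeta_e$ is nonnegative on $F\cup(K\setminus K_1)$. Dropping these terms gives~\eqref{Drain}.

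For $e\in\cE_2$, $\zeta_e$ is nonnegative on $F$. Hence $Am<0$, and the same inequality holds for principal submatrices. As the off-diagonal entries are nonnegative, the Perron--Frobenius theorem gives the last assertion.
\end{proof}

\begin{lemma}\label{Lem-Loc}
For every regular state $x^*$ there are $\eta,C>0$ such that the following holds for all $N\ge1$. Assume that on $[t_0,t_1]$ two paths $z^1,z^2$ stay within distance $\eta$ of $x^*$, and that $(\mu_{z^1}+\mu_{z^2})((t_0,t_1])\le\eta$. Put $\delta=z^1-z^2$, and let $\epsilon(t)$ be the increment of $E_N[z^1]-E_N[z^2]$ between $t_0$ and $t$. Then, on this interval,
\[
\|\delta\|\le C\Delta_0,\qquad \Delta_0=|\delta(t_0)|+\Var(\epsilon).
\]
If $x^*$ is not at rest, or has no competing species, one can take $\Delta_0=|\delta(t_0)|+\|\epsilon\|$.
\end{lemma}
\begin{proof}
The constants below do not depend on $\eta$, provided that $\eta$ is small. All integrals start from $t_0$.

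If $x^*$ is not at rest, then $\varphi\ge c$ near $x^*$, so that $N(t_1-t_0)\le C\eta$. Since $\Phi_N$ is $CN$-Lipschitz there, $\|\delta\|\le\Delta_0+C\eta\|\delta\|$, which is enough.

Assume now that $x^*$ is at rest, and put $\rho=\Delta_0+\eta\|\delta\|$. It suffices to prove that $\|\delta\|\le C\rho$.

\medskip\noindent{\sc Step 1: Decomposition.}
With $\oz=(z^1+z^2)/2$, we have for every edge $e=\{i,j\}$ the exact identity
\[
(z^1)^e-(z^2)^e=\oz_j\delta_i+\oz_i\delta_j.
\]
A species $i\in F$ has an abundant partner, so that $\varphi(x)\ge cx_i$ near $x^*$. Hence $N\int^{t_1}\oz_i\diff s\le C\eta$. Let $G(t)$ be the sum of $\delta(t_0)$, of $\epsilon(t)$, of $\int^t(b(z^1)-b(z^2))\diff s$, and of all the terms $N\kappa_e\zeta_e\int^t\oz_i\delta_j\diff s$ with $i\in F$. Then
\begin{equation}\label{Dec}
\delta(t)=G(t)+N\int^t\cA(\oz)\delta_F\diff s+\sum_{e\in\cE_c}W_e(t)\zeta_e,
\end{equation}
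where, for $e=\{i,j\}$,
\[
W_e(t)=N\kappa_e\int^t(\oz_j\delta_i+\oz_i\delta_j)\diff s.
\]
We have $\|G\|\le C\rho$. When $\Delta_0$ is defined with the total variation, we also have $|G(t_0)|+\Var(G)\le C\rho$.

\medskip\noindent{\sc Step 2: Competing Species.}
We claim that
\begin{equation}\label{Comp}
\Bigl\|\sum_{e\in\cE_1}W_e\zeta_e\Bigr\|\le C\rho.
\end{equation}
We may assume that $K_1\ne\emptyset$, so that the variation of $G$ is controlled. By~(R3), the rows of~\eqref{Dec} indexed by $F_0$ are
\[
\delta_{F_0}(t)=G_{F_0}(t)+N\int^tA_0(\oz)\delta_{F_0}\diff s,
\]
where $A_0$ is the $F_0\times F_0$ block of $\cA$. The matrix $A_0(x^*)$ is stable by Lemma~\ref{Lem-A}, and $A_0(\oz)$ is within $C\eta$ of it. The propagator of this equation from $s$ to $t$ is therefore bounded by $C\exp(-cN(t-s))$. Variation of constants gives $N\int^{t_1}|\delta_{F_0}|\diff s\le C\rho$.

By~(R3) again, the rows indexed by $K_1$ are
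\begin{equation}\label{K1}
\delta_{K_1}=f_1-\sum_{e\in\cE_1}W_e\,e,\qquad\text{with } |f_1(t_0)|+\Var(f_1)\le C\rho.
\end{equation}
This is a linear equation for $\delta_{K_1}$. In column $i$ of its matrix, an edge $e=\{i,j\}$ with $j\ne i$ contributes the same quantity $-N\kappa_e\oz_j$ to rows $i$ and $j$. An edge $\{i,i\}$ contributes only a nonpositive diagonal term. The matrix thus has a nonpositive diagonal and is diagonally dominant by columns, so its propagator has $\ell^1$ norm at most $1$. Hence $\|\delta_{K_1}\|\le C\rho$, and~\eqref{K1} gives $\|\sum_{\cE_1}W_e\,e\|\le C\rho$. By~(R2) there is a linear map sending $e$ to $\zeta_e$ for all $e\in\cE_c$. This proves~\eqref{Comp}.

\medskip\noindent{\sc Step 3: Cumulative Fluxes.}
Put $J(t)=N\int^t\delta_F\diff s$. With $m$ and $v$ from Lemma~\ref{Lem-A}, define
\[
\theta=\max\left\{\|J_i\|/m_i,\ \|W_e\|/v_e:\ i\in F,\ e\in\cE_2\right\},
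\]
with $\theta=0$ if both sets are empty. Since $|\oz-x^*|\le\eta$ and $\Var(\oz)\le\eta$, an integration by parts gives
\[
\Bigl\|N\int(\cA(\oz)-\cA^*)\delta_F\diff s\Bigr\|\le C\eta\|J\|.
\]
With~\eqref{Dec} and~\eqref{Comp}, we obtain
\begin{equation}\label{Dec2}
\delta=f+\cA^*J+\sum_{e\in\cE_2}W_e\zeta_e,\qquad\|f\|\le C(\rho+\eta\theta).
\end{equation}

For $i\in F$, write row $i$ of~\eqref{Dec2} as $\delta_i=\alpha_i-|A_{ii}|J_i$; note that $A_{ii}<0$. All the coefficients of $J$ and $W$ in $\alpha_i$ are nonnegative, so~\eqref{Drain} gives
\[
\|\alpha_i\|\le\|f\|+\theta(|A_{ii}|m_i-c_0).
\]
Since $\dot J_i=N(\alpha_i-|A_{ii}|J_i)$ and $J_i(t_0)=0$, we have $\|J_i\|\le\|\alpha_i\|/|A_{ii}|$.

For $e=\{i,j\}\in\cE_2$, let $\sigma=1$ if $i\ne j$ and $\sigma=2$ if $i=j$. For $k\in\{i,j\}$, write row $k$ as $\delta_k=\alpha_k-\sigma W_e$, where
\[
\alpha_k=f_k+(\cA^*J)_k+\sum_{e'\in\cE_2}(p_{e'})_kW_{e'}.
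\]
In the same way, \eqref{Drain} gives $\|\alpha_k\|\le\|f\|+\theta(\sigma v_e-c_0)$. Now $W_e(t_0)=0$ and
\[
\dot W_e=N\kappa_e\bigl(\oz_j(\alpha_i-\sigma W_e)+\oz_i(\alpha_j-\sigma W_e)\bigr),
\]
with $\oz_i,\oz_j\ge0$. Hence $\|W_e\|\le\max(\|\alpha_i\|,\|\alpha_j\|)/\sigma$.

Together, these bounds give $\theta\le(1-c)\theta+C(\rho+\eta\theta)$. For small $\eta$ we get $\theta\le C\rho$, and then $\|\delta\|\le C\rho$ by~\eqref{Dec2}. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-Stab}]
Let $\eta_x$ and $C_x$ be the constants of Lemma~\ref{Lem-Loc} at $x$. Cover $\cK$ by finitely many balls with centers $x\in\cK$ and radii $\eta_x/2$. Let $\eta$ be the smallest of the corresponding $\eta_x/8$, and let $C_1\ge1$ bound the corresponding $C_x$.

If $\eps_0\le\eta/4$, the atoms of $\mu_{z^1}+\mu_{z^2}$ are at most $\eta/2$. We can then cut $(0,T]$ into at most $n_0=\lceil4L/\eta\rceil+1$ intervals $(t_k,t_{k+1}]$, each of mass at most $\eta$. If $|\delta(t_k)|\le\eta$, both paths stay on $[t_k,t_{k+1}]$ within distance $\eta_x$ of one of the centers $x$. Lemma~\ref{Lem-Loc} then gives
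\[
\sup_{[t_k,t_{k+1}]}|\delta|\le C_1(|\delta(t_k)|+2\Delta).
\]
Choose $\eps_0$ so that also $(3C_1)^{n_0}\eps_0\le\eta$. By induction on $k$, $\|\delta\|\le(3C_1)^{n_0}\Delta$.
\end{proof}

\section{The Averaging Principle}\label{Av-Sec}
We first show that every admissible flux can be realized by the equation of mass action.

\begin{lemma}\label{Lem-Real}
Let $x$ be a regular state at rest, $v\in\mathcal V(x)$ and $\eps>0$. There are states $a^N\to x$ such that $a_j^N=x_j$ for abundant $j$, the sequence $(Na^N_F)$ is constant, and
\[
\limsup_{N\to\infty}|\Phi_N(a^N)-b(x)-\Gamma v|\le\eps.
\]
\end{lemma}
\begin{proof}
For $\eps'>0$, consider the function
\[
u\in\R^K\mapsto\sum_{e\in\cE_c}\bigl(\kappa_e\exp\croc{e,u}-(v_e+\eps')\croc{e,u}\bigr).
\]
It is a coercive function of the vector $(\croc{e,u})_{e\in\cE_c}$, which ranges over a linear subspace. It therefore has a minimizer $u$. With $\beta_k=\exp(u_k)$, the vanishing of the gradient reads $\sum_{\cE_c}(\kappa_e\beta^e-v_e-\eps')\,e=0$. By~(R2),
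\[
\sum_{e\in\cE_c}\kappa_e\beta^e\zeta_e=\sum_{e\in\cE_c}(v_e+\eps')\zeta_e.
\]
Let $m$ be the vector associated with $v$. Take $a^N_i=m_i/N$ on $F$, $a^N_k=\beta_k/\sqrt N$ on $K$, and $a^N_j=x_j$ elsewhere. Then $N\kappa_e(a^N)^e$ equals $\kappa_e\beta^e$ on critical edges and converges to $v_e$ on the other edges. It remains to take $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-Av}]
For part~(a), put $\widehat x_N(t)=x(t)+\chi(Nt)-\chi_\infty$ and
\[
\cK=\chi(\R_+)\cup x([0,T]).
\]
This set is compact. A point $\chi(s)$ is either not at rest or equal to $\chi_\infty=x(0)$, so all states of $\cK$ are regular.

\medskip\noindent{\sc Step 1: Approximate Solutions near the Limit.}
Fix $\eps>0$. We construct paths $z_N$ with $z_N(0)=x_0$ and
\begin{equation}\label{Recov}
\limsup_{N\to\infty}\Bigl(\dft_N(z_N)+\|z_N-\widehat x_N\|+\sup_{t\le T}\operatorname{dist}(z_N(t),\cK)\Bigr)\le C\eps,
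\end{equation}
where $C$ does not depend on $\eps$.

Let $t\in(0,T)$ be a time at which $x$ is differentiable and satisfies~\eqref{Lim}. Put $\xi=\dot x(t)$. Since $x$ is nonnegative, $\xi$ is supported by the abundant species of $x(t)$. Lemma~\ref{Lem-Real} gives states $a^N\to x(t)$ with $\limsup|\Phi_N(a^N)-\xi|\le\eps$. Every edge with an abundant endpoint has its other endpoint in $F$, and $Na_F^N$ is constant. Hence
\[
|\Phi_N(a^N+u\xi)-\Phi_N(a^N)|\le C_t|u|
\]
uniformly in $N$. For all small enough $h$, the segment $u\mapsto a^N+u\xi$, $0\le u\le h$, thus lies in $\R_+^d$, and the upper limit of its defect is at most $2\eps h$. We may also assume that $|x(t+u)-x(t)-u\xi|\le\eps u$ for $0\le u\le h$.

By Vitali's covering theorem, there are finitely many disjoint such intervals $[t_k,t_k+h_k]\subset(0,T)$ whose complement $B$ satisfies $\int_B(1+|\dot x|)\diff t\le\eps$. On $[t_k,t_k+h_k)$, let $z_N$ follow the corresponding segment. On each remaining interval, let $z_N$ be constant, equal to the value of $x$ at the left endpoint. This value is at rest, so $\Phi_N=b$ there, and these intervals contribute at most $C\eps$ to the defect. The sum of the jumps is at most $\int_B|\dot x|\diff t+\eps T+o(1)$.

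Finally, choose $S$ such that $|\chi(s)-\chi_\infty|\le\eps$ for $s\ge S$. On $[0,S/N)$, replace $z_N(t)$ by $\chi(Nt)$. This adds at most $CS/N+\eps$ to the defect, and~\eqref{Recov} follows.

\medskip\noindent{\sc Step 2: Convergence.}
By Lemma~\ref{Lem-Size}, the sizes of $z_N$ and $x_N$ are bounded independently of $\eps$ and of large $N$. The jumps of a path are bounded by its defect. For small $\eps$, Proposition~\ref{Prop-Stab} therefore gives $\limsup\|x_N-z_N\|\le C\eps$. Consequently $\|x_N-\widehat x_N\|\to0$. As $x_N$ does not depend on the choice of $x$, this proves uniqueness. It also shows that $x_N$ stays within distance $o(1)$ of $\cK$.

We apply Proposition~\ref{Prop-Stab} again, with $z^1=x_N$ and with $z^2$ the path of Theorem~\ref{Th-MA}. For large $N$, with probability at least $1-\eta$, we get $\|\oX_N-x_N\|\le CN^{-1/9}$. This proves~\eqref{Conv} and the first rate.

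Without competing species, we use the second form of the proposition with $z^2=\oX_N$. The jumps of this path are $O(1/N)$. Its size and $\sqrt N\|E_N[\oX_N]\|$ are bounded in probability by Lemma~\ref{Lem-Mom}. This gives the second rate.

\medskip\noindent{\sc Step 3: Existence.}
For part~(b), let $x_N$ now be the solution of~\eqref{ODE} starting from $\chi_\infty$. On $[0,T+1]$ these solutions stay in a fixed compact set of regular states. Apply Proposition~\ref{Prop-Stab} to $x_N$ and $x_N(h+\cdot)$, divide by $h$, and let $h\to0$. We obtain, on $[0,T]$,
\[
|\dot x_N(t)|\le C|\Phi_N(\chi_\infty)|=C|b(\chi_\infty)|.
\]
By~\eqref{Drift}, $N\varphi(x_N(t))$ is uniformly bounded as well. Along a subsequence, $x_N$ converges uniformly to a Lipschitz function $x$, and each $N\kappa_ex_N^e$ converges weakly$^*$ in $L^\infty$ to some $v_e\ge0$. Then $\varphi(x)=0$ and $\dot x=b(x)+\Gamma v$ almost everywhere.

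The set of times at which a species $i$ belongs to $F(x(t))$ is open in $[0,T]$. On its compact subsets $Nx_{N,i}$ is bounded, because $N\varphi(x_N)$ is bounded and some partner of $i$ stays away from $0$. Along a further subsequence, $Nx_{N,i}$ converges locally weakly$^*$ on this set to some $m_i\ge0$. Hence $v_e=\kappa_em_ix_j$ almost everywhere on it, for every edge $e=\{i,j\}$. Thus $x$ solves~\eqref{Lim} on $[0,T]$. By uniqueness, the solutions obtained for different $T$ are consistent. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-Fast}]
Put $x^*=x(t)$. By Lemma~\ref{Lem-A} and the Perron--Frobenius theorem, there is a positive vector $u$ with $u^\top A\le-2c\,u^\top$. Put $V(X)=\croc{u,X_F}$. The critical edges of $x^*$ do not change $X_F$. If $|X/N-x^*|\le\eta$, the generator applied to $V$ is therefore at most
\[
CN+N\croc{u,AX_F}+C(1+\eta N)V(X)\le CN-cNV(X),
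\]
for small $\eta$ and large $N$.

Choose $t_0\in(0,t)$ such that $|x(s)-x^*|\le\eta/2$ on $[t_0,t]$. Let $\tau_N$ be the first time $s\ge t_0$ at which $|\oX_N(s)-x^*|>\eta$. By~\eqref{Conv}, $\P(\tau_N\le t)\to0$. Dynkin's formula gives, for $s\in[t_0,t]$,
\[
\E\bigl(V(X_N(s));\tau_N>s\bigr)\le C+CN\exp(-cN(s-t_0)).
\]
For fixed $S>0$, the variables $X_{N,F}(t-S/N)$ are thus tight, with an asymptotic bound that does not depend on $S$.

Consider the process $X_{N,F}(t-(S-s)/N)$, $0\le s\le S$. On this time interval $\oX_N$ converges uniformly to $x^*$ in probability. The jump intensities of the process therefore converge to those of $Z^{x^*}$, uniformly while it stays in a finite subset of $\N^F$. The process $Z^{x^*}$ does not explode. We can thus couple the two, from the same state, so that they agree on $[0,S]$ with probability tending to $1$.

As $S\to\infty$, the law of $Z^{x^*}(S)$ converges to $\pi_{x^*}$, uniformly for initial states in a finite set. Letting $N\to\infty$ and then $S\to\infty$ shows that the conditional law of $X_{N,F}(t)$, given the past at time $t-S/N$, converges in probability to $\pi_{x^*}$ in total variation. This gives both the convergence and the independence. The last assertion follows by dominated convergence of the first two moments of the integral.
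\end{proof}

\section{Applications}\label{App-Sec}

\subsection{Resource Allocation}
The network of~\cite{FRZ} is
\begin{gather*}
R+M\xrightharpoonup{\kappa_{RI}}I\xrightharpoonup{\kappa_{IL}}L,\qquad
\emptyset\xrightleftharpoons[\kappa_{Q0}]{\kappa_{0Q}}Q,\qquad U+Q\xrightharpoonup{\kappa_{QU}}V,\\
R+U\xrightharpoonup{\kappa_{RS}}S+U,\qquad S\xrightharpoonup{\kappa_{SR}}R,\qquad L+V\xrightharpoonup{\kappa_{LR}}U+R+M+P.
\end{gather*}
Here $R$, $S$, $I$, $L$ are free, sequestered, initiating and elongating ribosomes, and $M$ is the free mRNA. The species $Q$ is the amino-acid, and $U$, $V$ are uncharged and charged tRNAs. After division by $N$, the conserved totals $R+S+I+L$, $M+I+L$ and $U+V$ converge to $1$, $C_M>1$ and $C_U>0$. The product $P$ has no effect on the other species. We ignore it when speaking of equilibria.

We write $s,\ell,u,q$ for the scaled amounts of $S,L,U,Q$. At rest we have $uq=0$ and $\ell(C_U-u)=0$. The three variables $q,u,\ell$ are then functions of the deficit $\omega=u+\ell-q$:
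\[
q=\omega^-,\qquad u=\min(\omega^+,C_U),\qquad \ell=(\omega-C_U)^+.
\]
Define
\begin{align*}
\gamma(s,\omega)&=\frac{\kappa_{RS}u}{\kappa_{RS}u+\kappa_{RI}(C_M-1+s)},\\
H(s,\omega)&=\gamma(s,\omega)\bigl(\kappa_{IL}(1-s-\ell)+\kappa_{SR}s\bigr)-\kappa_{SR}s.
\end{align*}

\begin{theorem}\label{Th-SR}
For all positive rate constants and every initial state, the conclusions of Theorem~\ref{Th-Av} hold on $\R_+$, with rate $N^{-1/2}$. The limit satisfies
\begin{equation}\label{SR}
\dot\omega=\kappa_{IL}(1-s-\ell)-\kappa_{0Q}+\kappa_{Q0}q,\qquad \dot s=H(s,\omega)-\gamma(s,\omega)\dot\ell.
\end{equation}
It converges, as $t\to\infty$, to the unique equilibrium $x_\infty$ of this system. Put
\[
u_*=\frac{\kappa_{SR}\kappa_{RI}}{\kappa_{RS}\kappa_{0Q}}\left(C_M-\frac{\kappa_{0Q}}{\kappa_{IL}}\right)\left(1-\frac{\kappa_{0Q}}{\kappa_{IL}}\right).
\]
\begin{enumerate}
\item If $\kappa_{0Q}>\kappa_{IL}$, then $\omega_\infty<0$ and $F(x_\infty)=\{R,L,U\}$.
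\item If $\kappa_{0Q}<\kappa_{IL}$ and $u_*<C_U$, then $\omega_\infty=u_*$ and $F(x_\infty)=\{R,L,Q\}$.
\item If $\kappa_{0Q}<\kappa_{IL}$ and $u_*>C_U$, then $\omega_\infty>C_U$ and $F(x_\infty)=\{R,Q,V\}$.
\end{enumerate}
Under any sequence of invariant distributions, $\oX_N$ converges in probability to $x_\infty$. In the three cases above, the fast species converge in distribution to $\pi_{x_\infty}$.
\end{theorem}
These cases are the stable, optimal sequestration and saturated regimes of~\cite{FRZ}. The system~\eqref{SR} glues together the three ODEs found there.

\begin{proof}
{\sc Step 1: Regularity.}
Condition~\eqref{D} holds with $w_R=2$, $w_L=5$ and all other weights equal to $1$. At rest, the amount of $M$ is at least $C_M-1>0$, so $R$ is fast. Only the disjoint edges $\{U,Q\}$ and $\{L,V\}$ can be critical. There are thus no competing species.

Let $v_1,\ldots,v_4$ be the fluxes of $\{U,Q\}$, $\{L,V\}$, $\{R,M\}$ and $\{R,U\}$. Each of the first two edges is critical or has an abundant endpoint, so $v_1$ and $v_2$ can be chosen freely. The flux $v_3$ can be made arbitrarily large through $m_R$. The set $F\cup K$ is contained in $\{Q,L,U,V,R\}$, and the corresponding coordinates of $\Gamma v$ are
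\[
-v_1,\qquad-v_2,\qquad v_2-v_1,\qquad v_1-v_2,\qquad v_2-v_3-v_4.
\]
One of $U$, $V$ is abundant, and hence not in $F\cup K$. Take $v_1>v_2>0$ if $u=0$, and $v_2>v_1>0$ otherwise, with $v_3$ large. This proves~(R1).

The bimolecular reactions preserve $\omega$, which gives the first equation of~\eqref{SR}. The amount of $M$ is $C_M-1+s$, so admissibility gives $v_4=\gamma\,(v_3+v_4)$. The second equation follows from
\[
v_3+v_4=v_2+\kappa_{SR}s,\qquad \dot\ell=\kappa_{IL}(1-s-\ell)-v_2,\qquad \dot s=v_4-\kappa_{SR}s.
\]

\medskip\noindent{\sc Step 2: Equilibria.}
We solve $\dot\omega=0$, $H=0$. If $\omega\le0$, then $s=0$ and $q=(\kappa_{0Q}-\kappa_{IL})/\kappa_{Q0}$. This is possible exactly when $\kappa_{0Q}\ge\kappa_{IL}$. If $\omega>0$, the equations are
\[
s+\ell=1-\kappa_{0Q}/\kappa_{IL},\qquad \kappa_{RS}\kappa_{0Q}u=\kappa_{SR}\kappa_{RI}\,s(C_M-1+s).
\]
By the second one, $s+\ell$ is a continuous, strictly increasing function of $\omega$, ranging over $(0,\infty)$. There is thus a solution, which is unique, exactly when $\kappa_{0Q}<\kappa_{IL}$. Comparing with $\omega=C_U$ gives the three cases.

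\medskip\noindent{\sc Step 3: A Lyapunov Function.}
On $0\le s\le1-\ell$ we have
\[
\partial_sH\le-\gamma\kappa_{IL}-(1-\gamma)\kappa_{SR}\le-c_1,\qquad c_1=\min(\kappa_{IL},\kappa_{SR}).
\]
For each $\omega\le C_U+1$, extend $H(\cdot,\omega)$ continuously to $\R$ with slope $-c_1$. Write the first equation of~\eqref{SR} as $\dot\omega=\kappa_{IL}(\sigma(\omega)-s)$; the function $\sigma$ is Lipschitz. Differentiating it gives, almost everywhere,
\[
\ddot\omega=-\kappa_{IL}H(s,\omega)-\kappa_{IL}(1-\gamma)\dot\ell+\kappa_{Q0}\dot q.
\]
Since $\dot\ell\dot\omega\ge0$ and $\dot q\dot\omega\le0$,
\[
\frac{\diff}{\diff t}\left(\frac{\dot\omega^2}2+\kappa_{IL}\int_0^\omega H(\sigma(\xi),\xi)\diff\xi\right)\le\kappa_{IL}\dot\omega\bigl(H(\sigma(\omega),\omega)-H(s,\omega)\bigr)\le-c_1\dot\omega^2.
\]
The trajectory is bounded, because $\dot q\le\kappa_{0Q}-\kappa_{Q0}q$. Hence $\int_0^\infty\dot\omega^2\diff t<\infty$ and $\ddot\omega$ is bounded, so $\dot\omega\to0$. The oscillations of $\omega$ and of $s=\sigma(\omega)-\dot\omega/\kappa_{IL}$ on $[t,t+1]$ then tend to $0$. Integrating the equation for $s$ over this interval gives $H(s(t),\omega(t))\to0$. Every limit point is therefore the equilibrium of Step~2.

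\medskip\noindent{\sc Step 4: Invariant Distributions.}
The number of $Q$-particles is dominated by an $M/M/\infty$ queue with input rate $\kappa_{0Q}N$ and service rate $\kappa_{Q0}$. The other coordinates are bounded by $CN$. Invariant distributions therefore exist, and under them $(\oX_N(0))$ is tight.

Let $\mu$ be a limit point of its laws. By Skorokhod's representation and conditioning, Theorem~\ref{Th-Av} applies with $x_0$ distributed as $\mu$. Stationarity shows that $x(t)$ has law $\mu$ for every $t>0$. Letting $t\to\infty$ gives $\mu=\delta_{x_\infty}$. In the three listed cases $x_\infty$ has no critical edge, and Theorem~\ref{Th-Fast} gives the last assertion.
\end{proof}

\subsection{Binding Networks}
We speak of a {\em binding network} when no product of an edge is an endpoint of an edge. The reactions with at most one reactant are arbitrary.

\begin{corollary}\label{Cor-Bind}
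The conclusions of Theorem~\ref{Th-Av} hold on $\R_+$, for all rate constants and all initial states, in each of the following cases.
\begin{enumerate}
\item The bimolecular reactions are annihilations $S_i+S_j\rightharpoonup\emptyset$, along an arbitrary graph.
\item The network is a binding network whose edges form a forest.
\item The network is the distributive phosphorylation network
\[
A+S_k\rightleftharpoons AS_k\rightharpoonup A+S_{k+1},\qquad B+S_{k+1}\rightleftharpoons BS_{k+1}\rightharpoonup B+S_k,\qquad 1\le k<n,
\]
provided that $n\le3$, or that the scaled total amount of substrate differs from the sum of those of the two enzymes.
\end{enumerate}
Theorem~\ref{Th-Fast} then applies at every time $t>0$.
\end{corollary}
\begin{proof}
All of these are binding networks. Condition~\eqref{D} holds with weight $1$ on the endpoints of edges and a small weight elsewhere. No species of $F\cup K$ is produced by an edge. Hence (R1) holds when $m$ and the critical fluxes are positive, (R3) holds with $F_0=F$, and the hypothesis of Theorem~\ref{Th-Fast} is satisfied.

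It remains to check~(R2). In the first case $\zeta_e=-e$. In the second case the edges are linearly independent. In the third case the edges form a forest when $n\le3$. For any $n$, a cycle of critical edges passes through both $A$ and $B$. Neither enzyme is then abundant or fast, so all free enzymes and free substrates have scaled amount $0$. The total amount of substrate then equals that of the enzymes, which is excluded.
\end{proof}
The first case includes antithetic integral controllers~\cite{BGK} acting on a first order network. The third case with $n=3$ is the network of~\cite{LR26}. Competing species do occur in it, for example when $A$, $S_1$ and $S_2$ are exhausted together, and Theorem~\ref{Th-MA} is what carries the limit through these states.

\subsection{Limits of the Results}
Regularity cannot be omitted from Theorem~\ref{Th-Av}. Consider
\[
S_1+S_2\xrightharpoonup{\ 1\ }S_1+S_3,\qquad S_1\xrightharpoonup{\ 1\ }\emptyset,
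\]
starting from $(1,N,0)$. Theorem~\ref{Th-MA} applies, but $\oX_{N,2}(t)$ converges in distribution to $\exp(-\min(t,\tau))$, where $\tau$ is the exponential lifetime of the catalyst. Here $S_1$ is fast and cannot be drained by the bimolecular reaction, so (R1) fails.

We do not know whether (R2) can be removed for binding networks with even cycles. Theorem~\ref{Th-Fast} does not describe the critical species, nor $O(1)$ species that evolve slowly, such as those found in~\cite{LR26}. We do not claim that the exponent $1/9$ is optimal.

\end{document}
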